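\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}
\def\E{{\mathbb E}}
\newcommand\bR{\mathbb{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cN{\mathcal{N}}

\begin{document}

\title{\bf An $L^2$-theory for the last iterate of stochastic gradient descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stochastic gradient descent with a constant step size, for smooth
convex losses having a common minimizer. For every stable step size, the
worst-case error of the $T$-th iterate is at most of order $(\log T)^3/T$
and at least of order $(\log T)^\gamma/T$ for some $\gamma>0$. For quadratic
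losses, and so for the randomized Kaczmarz method, it is of order exactly
$1/T$. The bounds involve neither the dimension nor a condition number.
\end{abstract}

\section{Introduction}

This article concerns random recursions of the form
\begin{equation}\label{sgd}
u_{n+1}=u_n-\eta\nabla f_{\xi_{n+1}}(u_n),\qquad n=0,1,2,\dots,
\end{equation}
in a Hilbert space. Here $\xi,\xi_1,\xi_2,\dots$ are independent and
identically distributed, each loss $f_\xi$ is convex with $1$-Lipschitz
gradient, and the step size $\eta\in(0,2)$ is {\bf fixed}. The aim of the
recursion is to minimize $f=\E f_\xi$. We are mainly interested in the
interpolation regime, where all the losses have a common minimizer.

Recursion \eqref{sgd} is stochastic gradient descent, and the interpolation
regime describes models that can fit their data exactly. The case $\eta=1$
contains the randomized Kaczmarz method \cite{SV}, random projections onto
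convex sets, and continual linear regression \cite{E1}. The average of the
first $T$ iterates is known to have error $O(1/T)$ (see \cite{SST,BM}).
Our purpose is to decide whether the {\bf last} iterate $u_T$ does as well.

For least squares, Varre, Pillaud-Vivien and Flammarion \cite{VPF} obtained
the rate $(\log T)/T$ with a step of order $1/\log T$. Such a step is not
available to projection methods. For $\eta=1$, the bound of order $1/T$ in
\cite{E1} depends on the dimension, and the dimension-free rate $T^{-1/4}$
was found in \cite{E2}. Attia, Schliserman, Sherman and Koren \cite{ASSK}
proved the rate $T^{-1+\eta/2}$ for all smooth convex losses (see also
\cite{GCKP}). This is $T^{-1/2}$ for $\eta=1$, and they left the optimal rate
as an open question. Derezi\'nski and Dong \cite{DD} then reached an exponent
of about $3/4$ for quadratic losses and $\eta=1$. These are the best upper
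bounds known to us, and the known lower bound is of order $1/T$. A logarithmic
loss in the last iterate was exhibited in \cite{HLPR}, but for nonsmooth
functions.

We follow the idea by which Chen and Kim \cite{CK} treat stochastic partial
differential equations driven by L\'evy processes. They expand the squared
norm of the solution and absorb the expected squared jumps into the coercive
part of the drift. A fixed fraction of the dissipation is left over, and no
derivative of the coefficients is needed. To see the connection, let $\xi$
take integer values and run \eqref{sgd} at Poisson times. It becomes
$$
du=-\eta\nabla f(u)\,dt-\eta\sum_k\nabla f_k(u(t-))\,dZ^k_t
$$
with independent compensated Poisson processes $Z^k$, and $\eta<2$ takes the
place of the parabolicity condition of \cite{CK}. We apply the energy argument
to the difference between a solution and its shift in time. The leftover
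dissipation then shows that the size of the noise has half a derivative in
time, which is just enough to pass from averages to single times.

Section \ref{s2} leads to the main result, Theorem \ref{main}. It says that for
every $\eta\in(0,2)$ the worst-case error of $u_T$ lies between constant
multiples of
$$
\frac{(\log T)^\gamma}{T}\qquad\hbox{and}\qquad\frac{(\log T)^3}{T},
$$
where $\gamma=\gamma(\eta)>0$. Thus the optimal exponent is $1$ for all stable
step sizes, and yet the rate $1/T$ is {\bf false}. We do not determine the
exact power of the logarithm. Section \ref{s3} has two extensions. The first
allows noise at the minimizer. The second removes all logarithms for quadratic
losses.

Other borrowed tools are the coupling of two runs through common samples, as
in \cite{HRS}, the comparison of suffix averages due to Shamir and Zhang
\cite{SZ}, and the interpolation theorem of Taylor, Hendrickx and Glineur
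\cite{THG}. Our use of Hilbert's matrix is modelled on Menshov's divergent
orthogonal series \cite{M}.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for inner products and norms,
$a_+=\max(a,0)$, and $\#U$ for the cardinality of $U$. The letter $c$ denotes
positive constants that may change from line to line, and $c(\delta)$ is one
that depends on $\delta$ alone.

\section{Main results}\label{s2}

Let $H$ be a real separable Hilbert space, let $\mu$ be the law of $\xi$, and
let $u_0\in H$ be nonrandom.

\begin{assumption}\label{A1}
{\rm (i)} The function $f_\xi(x)$ is jointly measurable. Each $f_\xi$ is convex
and differentiable on $H$, and $\nabla f_\xi$ is $1$-Lipschitz.

{\rm (ii)} $0<\eta\le 2-\delta$ for some $\delta\in(0,1]$.

{\rm (iii)} There is $u_*\in H$ with $f_\xi(u_*)=\min f_\xi=0$ for every $\xi$.
\end{assumption}

\begin{remark}\rm
Losses with $\beta$-Lipschitz gradients are covered by passing to $f_\xi/\beta$
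and $\beta\eta$. Condition (iii) is relaxed in Section \ref{s3}.
\end{remark}

We regard $G(x):=\nabla f_\xi(x)$, a function of $\xi$, as an element of
$L^2(\mu;H)$, whose norm is $\|\cdot\|_\mu$. Put
$$
F_n=\E f(u_n),\qquad Q_n=\E\|G(u_n)\|_\mu^2 .
$$
Condition (i) gives the standard inequality
\begin{equation}\label{int}
f_\xi(y)\ge f_\xi(x)+(\nabla f_\xi(x),y-x)
+\tfrac12\|\nabla f_\xi(x)-\nabla f_\xi(y)\|^2 .
\end{equation}

\begin{lemma}\label{energy}
Let Assumption \ref{A1}(i),(ii) hold, with $f$ and $\|G\|_\mu$ finite.
Write $x^+=x-\eta\nabla f_\xi(x)$. Then for $x,y\in H$,
\begin{align}
\E\|x^+-y\|^2&\le\|x-y\|^2-2\eta\big(f(x)-f(y)\big)
+\eta^2\|G(x)\|_\mu^2\nonumber\\
&\qquad-\eta\|G(x)-G(y)\|_\mu^2,\label{e1}\\
\E\|x^+-y^+\|^2&\le\|x-y\|^2-\eta\delta\|G(x)-G(y)\|_\mu^2.\label{e2}
\end{align}
If (iii) also holds, then
\begin{equation}\label{e3}
Q_n\le2F_n,\qquad
2\eta\delta F_n\le\E\|u_n-u_*\|^2-\E\|u_{n+1}-u_*\|^2 .
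\end{equation}
\end{lemma}

\pf Expanding the square and using \eqref{int} gives \eqref{e1}. Adding
\eqref{int} to the same inequality with $x,y$ exchanged, we get
$$
(\nabla f_\xi(x)-\nabla f_\xi(y),x-y)\ge\|\nabla f_\xi(x)-\nabla f_\xi(y)\|^2 .
$$
Since $2\eta-\eta^2\ge\eta\delta$, this gives \eqref{e2}. Under (iii),
$G(u_*)=0$, and \eqref{int} shows that $\|G(x)\|_\mu^2\le2f(x)$. For $y=u_*$
the last two terms of \eqref{e1} therefore add up to at most
$2\eta(1-\delta)f(x)$, and \eqref{e3} follows. \qed

\begin{lemma}[A priori estimate]\label{apriori}
Let Assumption \ref{A1}(i),(ii) hold, with $f$ and $\|G\|_\mu$ finite and
$f\ge0$. For an integer $T\ge2$ put
$$
B=\frac1T\sum_{n=0}^{2T}Q_n,\qquad A=\eta B+\frac1T\sum_{n=0}^{2T}F_n .
$$
Then $Q_T\le c(B+A\log^2T)$ and $F_T\le cA\log^3T$, where $c=c(\delta)$.
\end{lemma}

\pf {\bf Step 1.} Apply \eqref{e1} conditionally on the past, with $x=u_n$ and
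$y=u_s$, and sum over $s\le n<s+m$. This gives
\begin{equation}\label{disp}
\E\|u_{s+m}-u_s\|^2+2\eta\sum_{n=s}^{s+m-1}(F_n-F_s)
\le\eta^2\sum_{n=s}^{s+m-1}Q_n .
\end{equation}
Fix $1\le m\le T$. We use $F_n\ge0$ and average \eqref{disp} over the integers
$0\le s\le T/2$. It follows that for one such $s$,
$$
\E\|u_{s+m}-u_s\|^2\le4\eta mA .
$$
Now run \eqref{sgd} from the two points $u_s$ and $u_{s+m}$, using for both the
same new independent samples. After $k$ steps we obtain points $y_k$ and $y'_k$
with the laws of $u_{s+k}$ and $u_{s+m+k}$. By \eqref{e2},
$$
\eta\delta\sum_{k\ge0}\E\|G(y'_k)-G(y_k)\|_\mu^2\le4\eta mA .
$$
The triangle inequality in $L^2$ then yields
\begin{equation}\label{half}
\sum_{n\ge T/2}\Big(\sqrt{Q_{n+m}}-\sqrt{Q_n}\Big)^2\le\frac{4mA}{\delta}.
\end{equation}

{\bf Step 2.} Let $q_m^2$ and $\bar F_m$ be the means of $Q_n$ and $F_n$ over
$T-m<n\le T$, with $q_m\ge0$. Let $m_*$ be the power of two in $(T/4,T/2]$.
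Then $q_{m_*}^2\le4B$ and $\bar F_{m_*}\le4A$.

Suppose $2m\le m_*$, and let $\tilde q_m$ be the square root of the mean of
$Q_n$ over $T-2m<n\le T-m$. By \eqref{half},
$q_m\le\tilde q_m+2\sqrt{A/\delta}$. Also $q_{2m}\ge\min(q_m,\tilde q_m)$.
Hence
$$
q_m\le q_{2m}+2\sqrt{A/\delta}.
$$
We iterate this along the powers of two. For general $m$ we use
$q_m^2\le2q_{m'}^2$, where $m'$ is the least power of two with $m'\ge m$.
The result is
\begin{equation}\label{qm}
q_m^2\le c(B+A\log^2T),\qquad1\le m\le m_* .
\end{equation}
The case $m=1$ is the first assertion.

{\bf Step 3.} Here we argue as in \cite{SZ}. Taking $s=T-m+1$ in \eqref{disp}
gives $\bar F_m-F_{T-m+1}\le\eta q_m^2/2$. The left side equals
$(m-1)(\bar F_{m-1}-\bar F_m)$. Therefore
$$
F_T=\bar F_1\le\bar F_{m_*}+\frac\eta2\sum_{m=2}^{m_*}\frac{q_m^2}{m-1}.
$$
By \eqref{qm} and $\eta B\le A$, this is at most $cA\log^3T$. \qed

We next prepare the lower bound. We shall prescribe the iterates, losses and
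gradients along every history of samples, and then interpolate. We would like
the noise to change its direction at prescribed times close to $T$. The losses
cannot depend on time, so this requires room in \eqref{int} between points
reached at different times. The room comes from the fact that a longer history
always contains a sample which a shorter one lacks.

Fix $\eta\in(0,2)$ and $T\ge2$. Through Lemma \ref{switch}, constants depend
only on $\eta$. Let $N=(T+1)^2$ and let $e_1,\dots,e_N$ be the standard basis
of $\bR^N$. A {\em word} is a sequence $v=(\xi_1,\dots,\xi_t)$ of distinct
letters from $\{1,\dots,N\}$, of length $0\le t\le T$. Its prefix of length $r$
is $v_r$, and $v\xi$ is $v$ followed by $\xi$. In formulas involving words $v$
and $w$, we always write $t$ for the length of $v$ and $t'$ for that of $w$.

\begin{defn}\label{system}
A system consists of a finite-dimensional Euclidean space $V$ and, for each
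word $v$, a value $\varphi_v\in\bR$, an input $h_v\in V$, and vectors
$$
x_v,\,g_v\in\bigoplus_{\xi\in v}e_\xi\otimes V\subset\bR^N\otimes V,
$$
such that $\varphi_\emptyset=0$ and
$x_{v\xi}=x_v-\eta(g_v+e_\xi\otimes h_v)$ whenever $v\xi$ is a word. We call
$x_v$ the state. The margin of the system is
$$
M(v,w)=\varphi_w-\varphi_v-(g_v,x_w-x_v)
-\tfrac12\|g_v-g_w\|^2-\tfrac12\|h_v-h_w\|^2,
$$
and its cost is $\max_v\big(\|h_v\|^2-\|h_v-h_\emptyset\|^2\big)$.
The price $p(\Theta)\in[0,\infty]$ of a real function $\Theta(v,w)$ is the
infimum of the costs of the systems with $M\ge\Theta$.
\end{defn}

The cost is at most $\max_v\|h_v\|^2$, and it is zero if $h_\emptyset=0$.
Under orthogonal sums, with the values added, margins add and costs are
subadditive. Multiplying the vectors by $\sqrt a$ and the values by $a$
multiplies both margin and cost by $a$. We may also add $\phi(t)-\phi(0)$ to
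$\varphi_v$, for any function $\phi$. Hence $p$ is monotone, and for $a>0$,
\begin{equation}\label{rules}
\begin{gathered}
p(\Theta+\Theta')\le p(\Theta)+p(\Theta'),\qquad p(a\Theta)=a\,p(\Theta),\\
p\big(\Theta+\phi(t')-\phi(t)\big)=p(\Theta).
\end{gathered}
\end{equation}

\begin{lemma}\label{realize}
Let $\kappa>0$. Suppose a system has cost at most $\kappa$, that $M\ge0$, and
that $M(\emptyset,v)\ge1$ for all $v$ of length $T$. Then there are losses
$f_1,\dots,f_N$ on a Euclidean space satisfying Assumption \ref{A1}(i),(iii),
and a point $u_0$, such that under uniform sampling
$$
0<\|u_0-u_*\|^2\le16\kappa T,\qquad F_T\ge1/2 .
$$
\end{lemma}

\pf We use the following theorem from \cite{THG}. If finitely many triples
$(X_i,Y_i,z_i)\in\bR^d\times\bR^d\times\bR$ satisfy
\begin{equation}\label{thg}
z_j-z_i-(Y_i,X_j-X_i)-\tfrac12\|Y_i-Y_j\|^2\ge0\qquad\hbox{for all }i,j,
\end{equation}
then some convex function with $1$-Lipschitz gradient has value $z_i$ and
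gradient $Y_i$ at $X_i$ for every $i$.

Put $\theta=\sqrt{\kappa/T}$, $D=(\theta^2+\kappa)/2$ and
$r_t=\theta(1+T+\eta(T-t))$, so that $\theta r_t\ge2D$. We work in
$\bR\oplus(\bR^N\otimes V)$. For a fixed letter $\xi$ take the triple
$(0,0,0)$ and, for each word $v$ not containing $\xi$, the triple
$$
X_v=r_t\oplus x_v,\qquad Y_v=\theta\oplus(g_v+e_\xi\otimes h_v),\qquad
z_v=\varphi_v+\theta r_t-D .
$$
The space $e_\xi\otimes V$ is orthogonal to all the $x_v$ and $g_v$ that occur
here. So for $(i,j)=(v,w)$ the left side of \eqref{thg} equals $M(v,w)$.
By the definition of the cost,
$$
\tfrac12\|Y_v\|^2\le D+\tfrac12\|g_v\|^2+\tfrac12\|h_v-h_\emptyset\|^2 .
$$
Since $x_\emptyset=g_\emptyset=0$, the two expressions involving the zero
triple satisfy
$$
z_v-\tfrac12\|Y_v\|^2\ge M(\emptyset,v),\qquad
-z_v+(Y_v,X_v)-\tfrac12\|Y_v\|^2\ge M(v,\emptyset).
$$
Thus \eqref{thg} holds. Let $f_\xi$ be an interpolating function. It attains
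its minimum $0$ at $u_*=0$.

Take $u_0=X_\emptyset$, so that $\|u_0\|=r_0\le4\theta T$. With probability at
least $1/2$ the samples $\xi_1,\dots,\xi_{T+1}$ are distinct. In that case
$u_T=X_v$ for $v=(\xi_1,\dots,\xi_T)$, and $f_{\xi_{T+1}}(u_T)=z_v\ge1$.
Hence $F_T=\E f_{\xi_{T+1}}(u_T)\ge1/2$. \qed

Our systems are assembled from simple ones. Given arbitrary inputs $h_v$ and
rates $\lambda_t\in[0,1/2]$, set $g_v=\lambda_tx_v$. The states are then
\begin{equation}\label{state}
x_v=-\eta\sum_{r=0}^{t-1}\ \prod_{r<s<t}(1-\eta\lambda_s)\;
e_{\xi_{r+1}}\otimes h_{v_r}.
\end{equation}
The terms of this sum are orthogonal. A product in \eqref{state} is at least
$1/2$ whenever the rates in it add up to at most $1/4$.

For an integer $\tau\ge1$ define
$$
\psi_\tau(t)=(t-T+\tau)_+,\qquad I_\tau(t)=1_{\{t>T-\tau\}},\qquad
d_\tau=|\psi_\tau(t)-\psi_\tau(t')| .
$$
Let $0<\lambda\le1/2$. A system of {\em type I} with rate $\lambda$ has
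$\lambda_t=\lambda$ and $\varphi_v=\lambda\|x_v\|^2/2$. A system of
{\em type II} with rate $\lambda$ and window $\tau$ has
$\lambda_t=\lambda I_\tau(t)$ and $\varphi_v=0$.

\begin{lemma}\label{blocks}
{\rm (i)} For a system of type I,
$$
M(v,w)\ge\tfrac\lambda4\|x_v-x_w\|^2-\tfrac12\|h_v-h_w\|^2 .
$$

{\rm (ii)} For a system of type II in which $\|h_v\|^2=\beta_t$ depends only
on $t$, with $\beta_t\le b$ and $\sum_t\beta_t\le a$,
$$
M(v,w)\ge\tfrac\lambda4I_\tau(t)\|x_v-x_w\|^2-\tfrac12\|h_v-h_w\|^2
-10\lambda(b+\lambda a)\,d_\tau .
$$
\end{lemma}

\pf (i). The margin equals
$\frac12(\lambda-\lambda^2)\|x_v-x_w\|^2-\frac12\|h_v-h_w\|^2$.

(ii). The number $S_t=\|x_v\|^2$ depends only on $t$, and
$S_{t+1}=(1-\eta\lambda_t)^2S_t+\eta^2\beta_t$. Hence $S_t\le4a$ and
$$
-16a\lambda_t\le S_{t+1}-S_t\le4b .
$$
If $I_\tau(t)=1$, it follows that $S_{t'}-S_t\le(4b+16a\lambda)d_\tau$.
Indeed, for $t'\ge t$ we have $t'-t=d_\tau$, while for $t'<t$ at most $d_\tau$
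of the rates $\lambda_s$, $t'\le s<t$, are nonzero. So for every $t$,
\begin{align*}
(g_v,x_v-x_w)&=\tfrac{\lambda_t}2\big(\|x_v-x_w\|^2+S_t-S_{t'}\big)\\
&\ge\tfrac{\lambda_t}2\|x_v-x_w\|^2-\lambda(2b+8a\lambda)d_\tau .
\end{align*}
If $\lambda_t=\lambda_{t'}$, then
$\frac12\|g_v-g_w\|^2\le\frac{\lambda_t}4\|x_v-x_w\|^2$. Otherwise one of
$g_v,g_w$ vanishes and $d_\tau\ge1$, so
$\frac12\|g_v-g_w\|^2\le2a\lambda^2d_\tau$. This proves (ii). \qed

The next lemma is the central step. It gives a margin of order one across the
last $\tau$ steps, at a price that is almost bounded however small $\tau/T$ is.
Let $K$ be the least positive integer with $2^{(3/2)^K}\ge T$, so that
$K=O(\log\log T)$.

\begin{lemma}\label{clock}
$C_*:=\sup_{\tau\ge1}p(d_\tau/\tau)\le cK^5$.
\end{lemma}

\pf {\bf Step 1.} Let $U=U(v,w)$ be the set of positions $j\in\{1,\dots,t\}$
such that the $j$-th letter of $v$ does not occur in $w$. Then
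$\#U\ge(t-t')_+$.

For an integer $m\ge1$, consider the system of type I with $V=\bR$,
$h_v\equiv1$ and rate $1/(4m)$. Its cost is $1$. By Lemma \ref{blocks}(i) and
\eqref{state}, its margin $M^1$ and states $x^1$ satisfy
\begin{equation}\label{sensor}
M^1\ge\frac{\|x^1_v-x^1_w\|^2}{16m},\qquad
\|x^1_v-x^1_w\|^2\ge\frac{\eta^2}4\,\#\{j\in U:j>t-m\}.
\end{equation}
Consequently
\begin{equation}\label{young}
p\big(\#\{j\in U:j>t-m\}\big)\le cm .
\end{equation}
Taking $m=T$ and using \eqref{rules}, we get $p(|t-t'|)\le cT$. Since
$d_\tau\le|t-t'|$, this shows that $C_*<\infty$.

\medskip
{\bf Step 2.} Fix integers $\ell\ge1$ and $m'\ge m\ge2\ell$, and let
$0<\lambda\le1/(4\ell)$. The Gaussian kernel is positive definite. So to any
finite family of Euclidean vectors $y_v$ we can attach unit vectors
$\Phi(y_v)$, in a finite-dimensional space, with
$$
(\Phi(y_v),\Phi(y_w))=\exp\big(-\|y_v-y_w\|^2/\ell\big).
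$$
Consider inputs of the form
\begin{equation}\label{input}
h_v=\sqrt{\beta_t}\,\Phi(y_v),\qquad
\beta_t=\frac\ell m\cdot\frac{\psi_\nu(t)}\nu,
\end{equation}
where $\nu\ge1$ is an integer. Here $\beta_t\le\ell/m$ and
$\sum_t\beta_t\le\nu\ell/m$. From
$$
\|h_v-h_w\|^2=\big(\sqrt{\beta_t}-\sqrt{\beta_{t'}}\big)^2
+2\sqrt{\beta_t\beta_{t'}}\big(1-e^{-\|y_v-y_w\|^2/\ell}\big)
$$
we obtain
\begin{equation}\label{demand}
\tfrac12\|h_v-h_w\|^2\le\frac\ell m\cdot\frac{d_\nu}\nu
+\frac{I_\nu(t)}m\|y_v-y_w\|^2 .
\end{equation}
If all the rates add up to at most $1/4$, the states \eqref{state} generated by
these inputs satisfy
\begin{equation}\label{separate}
\|x_v-x_w\|^2\ge\frac{\eta^2}8\sum_{r<t}\beta_r
\min\Big\{1,\ \min_{r'\le t'}\frac{\|y_{v_r}-y_{w_{r'}}\|^2}\ell\Big\}.
\end{equation}
To see this, look at the components in $e_{\xi_{r+1}}\otimes V$. That of $x_v$
is a multiple of $\Phi(y_{v_r})$, of squared length at least $\eta^2\beta_r/4$.
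That of $x_w$ is a multiple, possibly zero, of some $\Phi(y_{w_{r'}})$.
Finally, the squared distance from $\Phi(y)$ to the line through $\Phi(y')$ is
$$
1-e^{-2\|y-y'\|^2/\ell}\ge\tfrac12\min\{1,\|y-y'\|^2/\ell\}.
$$

We now use three systems, with states $x^i$ and margins $M^i$.
\begin{itemize}
\item The first is the system of Step 1.
\item The second is of type II with rate $1/(8m)$ and window $2m$. Its inputs
are \eqref{input} with $y=x^1$ and $\nu=2m'$.
\item The third is of type II with rate $\lambda$ and window $\ell$. Its inputs
are \eqref{input} with $y=x^2$ and $\nu=2m$.
\end{itemize}
Each has cost at most $1$. By Lemma \ref{blocks}(ii) and \eqref{demand},
\begin{align*}
M^2&\ge\frac{I_{2m}(t)}{32m}\|x^2_v-x^2_w\|^2-\frac1m\|x^1_v-x^1_w\|^2
-\frac\ell m\cdot\frac{d_{2m'}}{2m'}
-\frac{4\ell m'}{m^2}\cdot\frac{d_{2m}}{2m},\\
M^3&\ge\frac\lambda4I_\ell(t)\|x^3_v-x^3_w\|^2
-\frac{I_{2m}(t)}m\|x^2_v-x^2_w\|^2-\frac\ell m\cdot\frac{d_{2m}}{2m}\\
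&\qquad-20\lambda\Big(\frac\ell m+\lambda\ell\Big)d_\ell .
\end{align*}
In the resulting lower bound for $512M^1+32M^2+M^3$, the terms containing
$x^1$ and $x^2$ cancel. The functions $d_{2m}/(2m)$ and $d_{2m'}/(2m')$ have
price at most $C_*$. Thus \eqref{rules} gives
\begin{equation}\label{level}
p\Big(\frac\lambda4I_\ell(t)\|x^3_v-x^3_w\|^2
-20\lambda\Big(\frac\ell m+\lambda\ell\Big)d_\ell\Big)
\le c+c\,\frac{\ell m'}{m^2}\,C_* .
\end{equation}

{\bf Step 3.} Let $U'=\{j\in U:2m\le T-j\le m'\}$ and $c_0=2^{-13}\eta^6$.
We claim that
\begin{equation}\label{detect}
\tfrac14\|x^3_v-x^3_w\|^2\ge c_0\min(\ell,\#U')\qquad\hbox{if }t>T-\ell .
\end{equation}
We may assume $U'\ne\emptyset$, and then $T>2m$. Choose $U''\subset U'$ with
$n=\min(\ell,\#U')$ elements, and put $n_r=\#(U''\cap(r-m,r])$. Then
$n_r\le\ell$ and $\sum_rn_r=mn$. Moreover $n_r=0$ unless $T-m'\le r<T-m$.
By \eqref{sensor},
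$$
\|x^1_{v_r}-x^1_{w_{r'}}\|^2\ge\eta^2n_r/4\qquad(r\le t,\ r'\le t').
$$
In the second system, $\beta_r\ge\ell/(2m)$ for $r\ge T-m'$. So for
$T-m\le s\le t$ and $s'\le t'$, inequality \eqref{separate} gives
$$
\|x^2_{v_s}-x^2_{w_{s'}}\|^2\ge\frac{\eta^2}8\sum_r\frac\ell{2m}\cdot
\frac{\eta^2n_r}{4\ell}=\frac{\eta^4n}{64}.
$$
In the third system, $\beta_s\ge\ell/(2m)$ for $T-m\le s<t$, and there are at
least $m/2$ such $s$. A second use of \eqref{separate} gives
$\|x^3_v-x^3_w\|^2\ge2^{-11}\eta^6n$, which is \eqref{detect}.

\medskip
{\bf Step 4.} Fix $\ell\ge1$, and take
$$
\lambda=\frac{c_0}{160K\ell},\qquad\rho\ge\frac{160K}{c_0},\qquad
m_k=\ell\,\big\lceil\rho^{(3/2)^k}\big\rceil .
$$
Apply \eqref{level} and \eqref{detect} with $(m,m')=(m_k,2m_{k+1})$ for
$0\le k<K$. For these choices
$$
\frac\ell m\le\frac1\rho,\qquad\frac{\ell m'}{m^2}\le\frac4{\sqrt\rho},\qquad
20K\Big(\frac1\rho+\lambda\ell\Big)\le\frac{c_0}4 .
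$$
Since $m_K\ge T$, the sets $U'$ cover all $j\in U$ with $T-j\ge2m_0$. For the
remaining positions, \eqref{young} gives
$$
p\big(\lambda\,\#\{j\in U:T-j<2m_0\}\big)\le c\lambda m_0\le c\rho .
$$
Adding these $K+1$ estimates by means of \eqref{rules}, we find
\begin{equation}\label{total}
p\Big(c_0\lambda I_\ell(t)\min(\ell,\#U)-\frac{c_0}4\lambda d_\ell\Big)
\le c\rho+cK\rho^{-1/2}C_* .
\end{equation}
Next observe that
$$
I_\ell(t)\min(\ell,\#U)\ge\big(\psi_\ell(t)-\psi_\ell(t')\big)_+
=\tfrac12d_\ell+\tfrac12\big(\psi_\ell(t)-\psi_\ell(t')\big).
$$
By \eqref{rules} the last term does not affect the price. Hence the left side
of \eqref{total} is at least
$$
p(c_0\lambda d_\ell/4)=\frac{c_0^2}{640K}\,p(d_\ell/\ell).
$$
Taking the supremum over $\ell$ gives $C_*\le cK\rho+cK^2\rho^{-1/2}C_*$.
Choose $\rho$ to be a large constant times $K^4$. As $C_*$ is finite, the last
term can be absorbed, and the lemma follows. \qed

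We now combine many time scales. For a real function $\chi$ on
$\{0,\dots,T\}$, write $p[\chi]=p\big((\chi(t)-\chi(t'))^2\big)$.

\begin{lemma}\label{switch}
There is $\gamma=\gamma(\eta)>0$ such that some function $\chi$ with
$\chi(0)=0$ and $\chi(T)=1$ satisfies $p[\chi]\le c(\log T)^{-\gamma}$.
\end{lemma}

\pf Let $L=\lfloor\log_2T\rfloor$ and $t_i=T-2^{L-i}$ for $0\le i\le L$.
Call $\chi$ a {\em switch} on $[i,i']$ if $\chi(t)=0$ for $t\le t_i$ and
$\chi(t)=1$ for $t\ge t_{i'}$. Fix an integer $J=J(\eta)$ so large that
$$
E_*:=\frac{\eta^2}{32}\sum_{j=1}^J\log^2j\ge4\pi^2J .
$$
We prove by induction on $r$ that every interval $[i,i+(2J)^r]\subset[0,L]$
with integer endpoints has a switch with $p[\chi]\le2^{1-r}C_*$.

For $r=0$ take $\tau=2^{L-i}$ and $\chi=\min(1,2\psi_\tau/\tau)$. This is a
switch on $[i,i+1]$, and $(\chi(t)-\chi(t'))^2\le2d_\tau/\tau$.

Suppose the claim holds for $r$, and let $[i,i+2Jn]\subset[0,L]$ with
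$n=(2J)^r$. For $1\le k\le J$ choose a switch $\chi_k$ on
$[i+(2k-2)n,\,i+(2k-1)n]$ with $p[\chi_k]\le2^{1-r}C_*$. Define
$$
h^j(t)=\sum_{k=1}^J\frac{\chi_k(t)}{j-k+1/2},\qquad1\le j\le J .
$$
By Hilbert's inequality the matrix with entries $(j-k+1/2)^{-1}$ has norm at
most $\pi$. Hence
\begin{equation}\label{hilbert}
\sum_j\big(h^j(t)-h^j(t')\big)^2\le\pi^2\sum_k\big(\chi_k(t)-\chi_k(t')\big)^2 .
\end{equation}
Put $\tau_j=2^{L-i-2jn}$. At the $\tau_j$ times $t\in[T-2\tau_j,T-\tau_j)$ we
have $\chi_k(t)=1$ for $k\le j$ and $\chi_k(t)=0$ for $k>j$. Therefore
$h^j(t)\ge\log j$ at these times.

Let $x^j$ now denote the states of the system of type I with inputs $h^j(t)$
and rate $1/(8\tau_j)$. This system has cost zero, because $h^j(0)=0$.
By \eqref{state}, the quantity
$$
E(t)=\sum_{j=1}^J\frac{\|x^j_v\|^2}{8\tau_j}
$$
depends only on $t$ and vanishes for $t\le t_i$. For $t\ge t_{i+2Jn}$, the
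$\tau_j$ times just described give
$\|x^j_v\|^2\ge\frac14\eta^2\tau_j\log^2j$, so $E(t)\ge E_*$.
Thus $\chi=\min(1,\sqrt{E/E_*})$ is a switch on $[i,i+2Jn]$.

By Lemma \ref{blocks}(i), the triangle inequality and \eqref{hilbert}, the sum
of these $J$ systems has margin at least
$$
\frac{E_*}4\big(\chi(t)-\chi(t')\big)^2
-\frac{\pi^2}2\sum_k\big(\chi_k(t)-\chi_k(t')\big)^2 .
$$
So \eqref{rules} gives
$$
p[\chi]\le\frac{2\pi^2}{E_*}\sum_kp[\chi_k]\le2^{-r}C_* ,
$$
which completes the induction.

Finally take $i=0$ and the largest $r$ with $(2J)^r\le L$. Define $\gamma$ by
$2\gamma=1/\log_2(2J)$. By Lemma \ref{clock}, the corresponding switch
satisfies $p[\chi]\le cL^{-2\gamma}K^5\le c(\log T)^{-\gamma}$. \qed

We can now state the main theorem.

\begin{thm}\label{main}
{\rm (i)} Suppose {\bf Assumption \ref{A1}} holds. Then for every $T\ge2$,
\begin{equation}\label{upper}
F_T\le c\,\frac{\log^3T}{\eta T}\,\|u_0-u_*\|^2,\qquad
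Q_T\le c\,\frac{\log^2T}{\eta T}\,\|u_0-u_*\|^2,
\end{equation}
where $c=c(\delta)$.

{\rm (ii)} For every $\eta\in(0,2)$ there are $\gamma,c>0$, depending only on
$\eta$, with the following property. For each $T\ge2$ there are finitely many
losses on a Euclidean space satisfying Assumption \ref{A1}(i),(iii), and a
point $u_0\ne u_*$, such that under uniform sampling
\begin{equation}\label{lower}
F_T\ge c\,\frac{(\log T)^\gamma}T\,\|u_0-u_*\|^2 .
\end{equation}
\end{thm}

\pf (i). Summing \eqref{e3} gives
\begin{equation}\label{sum}
\sum_{n\ge0}F_n\le\frac{\|u_0-u_*\|^2}{2\eta\delta}.
\end{equation}
Since $Q_n\le2F_n$, both $A$ and $B$ in Lemma \ref{apriori} are at most
$c(\delta)\|u_0-u_*\|^2/(\eta T)$. That lemma gives \eqref{upper}.

(ii). By Lemma \ref{switch} there is a system with margin at least
$(\chi(t)-\chi(t'))^2$ and cost at most $\kappa=c(\log T)^{-\gamma}$.
Lemma \ref{realize} applies to it and gives
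$F_T\ge1/2\ge\|u_0-u_*\|^2/(32\kappa T)$. \qed

\begin{remark}\rm
As is usual for dimension-free lower bounds, the losses and the dimension in
(ii) depend on $T$. The exponent $\gamma$ produced by the proof is small.
\end{remark}

\section{Some extensions}\label{s3}

Theorem \ref{main}(i) can be extended in two directions. We first allow the
losses to have different minimizers.

\begin{assumption}\label{A2}
There is $u_*\in H$ such that $\E|f_\xi(u_*)|<\infty$,
$$
\sigma^2:=\E\|\nabla f_\xi(u_*)\|^2<\infty
\qquad\hbox{and}\qquad\E\nabla f_\xi(u_*)=0 .
$$
\end{assumption}

Then $u_*$ minimizes $f$. We normalize so that $f(u_*)=0$.

\begin{thm}\label{noisy}
Let {\bf Assumptions \ref{A1}(i),(ii)} and {\bf \ref{A2}} hold. Then for
$T\ge2$,
$$
F_T\le c(\delta)\Big(\frac{\|u_0-u_*\|^2}{\eta T}+\eta\sigma^2\Big)\log^3T .
$$
\end{thm}

\pf Taking expectations in \eqref{int} gives
$\|G(x)-G(u_*)\|_\mu^2\le2f(x)$. Hence $Q_n\le4F_n+2\sigma^2$.
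By Young's inequality,
$$
\eta\|G(x)\|_\mu^2\le(2-\delta/2)\|G(x)-G(u_*)\|_\mu^2+5\eta\sigma^2/\delta .
$$
Inserting this into \eqref{e1} with $y=u_*$, we get
$$
\eta\delta F_n\le\E\|u_n-u_*\|^2-\E\|u_{n+1}-u_*\|^2+5\eta^2\sigma^2/\delta .
$$
Summation shows that
$A\le c(\delta)\big(\|u_0-u_*\|^2/(\eta T)+\eta\sigma^2\big)$, and
Lemma \ref{apriori} finishes the proof. \qed

The corresponding bound in \cite{ASSK} has a factor $T^{\eta/2}$ in both terms.

Our second extension concerns quadratic losses. Here the energy inequality
makes the noise a perturbation of norm less than one, and a contraction
argument like the continuity step of \cite{CK} applies. We use it on the usual
recursion for second moments (see \cite{BM}).

\begin{thm}\label{quadratic}
Let the assumptions of Theorem \ref{noisy} hold. Suppose that
$\nabla f_\xi(x)=P_\xi(x-u_*)+b_\xi$, with self-adjoint operators
$0\le P_\xi\le I$. Then for $T\ge1$,
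$$
F_T\le c(\delta)\Big(\frac{\|u_0-u_*\|^2}{\eta T}+\eta\sigma^2\Big).
$$
\end{thm}

\pf We use the characterization of Ritt operators \cite{L,NZ}. For a bounded
operator $\cS$ on a complex Banach space, the following are equivalent:
\begin{itemize}
\item[(a)] $\sup_{n\ge1}\big(\|\cS^n\|+n\|\cS^n-\cS^{n+1}\|\big)<\infty$;
\item[(b)] $I-z\cS$ is invertible for $|z|<1$, and
$\sup_{|z|<1}|1-z|\,\|(I-z\cS)^{-1}\|<\infty$.
\end{itemize}
A bound on either supremum gives a bound on the other that is independent of
the operator and the space. This follows by applying the equivalence to
$\ell^\infty$-direct sums.

\medskip
{\bf Step 1.} Take $u_*=0$ and assume first that $b_\xi=0$. Put $P=\E P_\xi$
and $R=I-\eta P$, expectations of operators being taken in the weak sense.
On the Banach space of bounded operators $X$ on the complexification of $H$,
define
$$
\cS_0X=RXR,\qquad\cN X=\eta^2\,\E\big[(P_\xi-P)X(P_\xi-P)\big],\qquad
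\cS=\cS_0+\cN .
$$
Then $\cS X=\E[(I-\eta P_\xi)X(I-\eta P_\xi)]$, and so
$\E\|u_n\|^2=((\cS^nI)u_0,u_0)$.

The spectrum of the self-adjoint operator $R$ lies in $[\delta-1,1]$. Hence
$\|\cS_0\|\le1$ and
$$
\|\cS_0^n-\cS_0^{n+1}\|\le2\|R^n-R^{n+1}\|\le c(\delta)/n .
$$
Thus $\cS_0$ satisfies (b), with a bound depending only on $\delta$.

Since $P_\xi^2\le P_\xi$ and $\eta<2$,
$$
\eta^2\E\|(P_\xi-P)x\|^2\le\eta^2\big((P-P^2)x,x\big)
\le\frac\eta2\big(\|x\|^2-\|Rx\|^2\big).
$$
Replacing $x$ by $R^nx$ and summing gives
$\eta^2\sum_{n\ge0}\E\|(P_\xi-P)R^nx\|^2\le\eta\|x\|^2/2$. For $|z|<1$ the
Cauchy--Schwarz inequality now yields
$$
\Big|\sum_{n\ge0}z^n\big(R^n(\cN X)R^nx,y\big)\Big|
\le\frac\eta2\,\|X\|\,\|x\|\,\|y\| .
$$
In other words, $\|(I-z\cS_0)^{-1}\cN\|\le\eta/2\le1-\delta/2$. The
factorization
$$
I-z\cS=(I-z\cS_0)\big(I-z(I-z\cS_0)^{-1}\cN\big)
$$
shows that $\cS$ satisfies (b), and therefore (a), with bounds depending only
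on $\delta$. By \eqref{e3},
$$
2\eta\delta F_T\le\|\cS^T-\cS^{T+1}\|\,\|u_0\|^2\le c(\delta)\|u_0\|^2/T .
$$

{\bf Step 2.} In general $f(x)=(Px,x)/2$, and
$$
u_T=\Pi_0u_0-\eta\sum_{k=1}^T\Pi_kb_{\xi_k},\qquad
\Pi_k=(I-\eta P_{\xi_T})\cdots(I-\eta P_{\xi_{k+1}}),
$$
with $\Pi_T=I$. Step 1 bounds $\E f(\Pi_0u_0)$. Each $b_{\xi_k}$ is centered
and independent of the later samples, so the terms of the sum are orthogonal
for the form $\E(P\,\cdot,\cdot)$. Apply \eqref{sum} to the recursion of
Step 1, started from an independent copy of $b_\xi$. This gives
$$
\sum_{k=1}^T\E f(\Pi_kb_{\xi_k})\le\frac{\sigma^2}{2\eta\delta}.
$$
Hence $F_T\le2\E f(\Pi_0u_0)+\eta\sigma^2/\delta$, as required. \qed

For fixed $\eta$ the order $1/T$ cannot be improved. Indeed, the single loss
$f(x)=x^2/(8T)$ on $\bR$ gives $F_T\ge u_0^2/(32T)$. By Theorem \ref{main}(ii),
Theorem \ref{quadratic} fails for general convex losses.

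\begin{example}\rm
Let $C_\xi$ be a measurable family of closed convex sets with a common point
$u_*$. Take $f_\xi=\frac12\,{\rm dist}(\cdot,C_\xi)^2$ and $\eta=1$. Then
$u_{n+1}$ is the projection of $u_n$ onto $C_{\xi_{n+1}}$. The bound on $Q_T$
in \eqref{upper} reads
$$
\E\,{\rm dist}(u_T,C_\xi)^2\le c\,\frac{\log^2T}T\,\|u_0-u_*\|^2,
$$
with an absolute constant $c$. If the sets are affine, Theorem \ref{quadratic}
removes the logarithm. In particular, consider the Kaczmarz method for a
consistent linear system $Wx=y$, with rows sampled in proportion to their
squared norms. For any solution $u_*$ and all $T\ge1$,
$$
\E\|Wu_T-y\|^2\le\frac cT\,\|W\|_F^2\,\|u_0-u_*\|^2,
$$
where $\|W\|_F$ is the Frobenius norm.
\end{example}

\end{document}
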